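\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cris}{\mathrm{crys}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\title{On Hodge--Witt Numbers of a Godeaux--Serre Fourfold}
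\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Yang showed that, over every perfect field of characteristic $p>0$, Hodge symmetry
fails for the Hodge--Witt numbers of some smooth proper fourfold in total degree $3$.
We give a short proof of their theorem.
Its main step is to write down a $3$-cocycle on $\alpha_p$ with values in the Witt vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth proper variety over a perfect field of characteristic $p>0$.
The cohomology groups $\HH^j(X,W\Omega^i_X)$ of Illusie's de Rham--Witt sheaves \cite{Ill}
need not be finitely generated over the Witt vectors. Illusie and Raynaud \cite{IR}
measured this failure by the \emph{domino numbers} $T^{i,j}$.
Ekedahl \cite[Definition IV.3.1]{Ek} combined these with the slopes of crystalline
cohomology to form the \emph{Hodge--Witt numbers} $h_W^{i,j}$.

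He proved that the symmetry
\[
h_W^{i,j}=h_W^{j,i}
\]
holds if $i+j\leqslant 2$ or $\dim X\leqslant 3$ \cite[Corollary VI.3.3]{Ek}.
Li and Yang \cite[Theorem 1.1]{LY} recently showed that neither bound can be improved.
This paper gives a simpler proof of their result:

\begin{theorem}[Li--Yang; see Corollary \ref{the counterexample}]
\label{main}
Over every perfect field of characteristic $p>0$ there is a smooth, projective,
geometrically connected fourfold with
\[
h_W^{0,3}=1,\qquad h_W^{1,2}=-2,\qquad h_W^{2,1}=1,\qquad h_W^{3,0}=0.
\]
\end{theorem}

The proof in \cite{LY} extends de Rham--Witt cohomology to stacks and proves a coherence
theorem for it using Ekedahl's duality. It then computes the cohomology of $B\alpha_p$ in
low degrees from a simplicial resolution by supersingular abelian varieties, using
Ekedahl's star product and diagonal $t$-structure. Finally, it transfers the answer to a
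projective approximation of $B\alpha_p\times B\mathbb{G}_m$ supplied by
Antieau--Bhatt--Mathew \cite{ABM}. Yang \cite{Ya} has since applied the same approximation
to a question on specialization.

We owe to \cite{LY} the idea of using $\alpha_p$, and our fourfold is of the same kind as
theirs: it is a free quotient of a complete intersection by $\alpha_p$.
The difference lies in the computation. Theorem \ref{main} only asks for
\[
b_3=0,\qquad T^{1,2}=0,\qquad T^{0,3}=1,
\]
and each equality can be checked directly on the fourfold. The first is weak Lefschetz.
The second holds because there are no global $3$-forms. The third holds because the
generators of $\HH^2(X,\OO_X)$ and $\HH^3(X,\OO_X)$ lift to Witt vector cohomology, which
comes down to the identity $V(f)g=V(fFg)$. From de Rham--Witt theory we use only
Illusie's foundational results and the Illusie--Raynaud structure theorem on which the
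definition of $T^{i,j}$ rests. In particular, we use no stacks and no theorem of Ekedahl,
of \cite{ABM} or of \cite{LY}.
Li and Yang also determine the Hodge--Witt modules themselves in low degrees, including
the isomorphism type of the domino. The theorem does not depend on this further
information, and we do not recover it.

The paper is organized as follows. Section \ref{sec:dominoes} recalls the definitions and
proves two criteria for computing domino numbers. Section \ref{sec:fourfold} constructs
the fourfold and finds its Betti numbers and global forms.
Section \ref{sec:witt} contains the cocycle and finishes the proof.

\subsection*{Notation and conventions}
We fix a perfect field $k$ of characteristic $p>0$; the prime $p=2$ is allowed.
We put $W=W(k)$, and write $\WW$ and $\WW_n$ for the ring schemes over $k$ of Witt vectors
and of Witt vectors of length $n$. The rank of $\HH^n_{\cris}(X/W)$ is denoted by $b_n$.
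The letter $\delta$ stands for the differential on \v{C}ech cochains or group cochains.
It commutes with the operators $F$, $V$, $d$, which act on the values of cochains.

\section{Dominoes}
\label{sec:dominoes}

In this section $X$ is any smooth proper variety over $k$.

\subsection{The de Rham--Witt complex}

The complex $W\Omega^\bullet_X=\varprojlim W_n\Omega^\bullet_X$ has
$W\Omega^0_X=W\OO_X$ and $W_1\Omega^\bullet_X=\Omega^\bullet_X$.
Its sections over an affine open subset have the following properties
(\cite[I.2, I.3]{Ill}; see also \cite[Theorem 4.4.12]{BLM}).
\begin{enumerate}
\item[(W1)] The operators $F$ and $V$ are injective, and $FV=VF=p$, $FdV=d$, $dF=pFd$.
\item[(W2)] The map $W\Omega^i\to W_n\Omega^i$ is surjective with kernel
$V^nW\Omega^i+dV^nW\Omega^{i-1}$.
\item[(W3)] If $d\omega$ is divisible by $p$, then $\omega$ is in the image of $F$.
\end{enumerate}
The groups $\HH^j(X,W_n\Omega^i_X)$ have finite length over $W$, and their inverse limit is
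\[
M^{i,j}\coloneqq\HH^j(X,W\Omega^i_X)
\]
by \cite[II.2.1]{Ill}. By the Mittag-Leffler condition, $M^{i,j}$ is therefore computed by
the \v{C}ech complex $C^\bullet(W\Omega^i)$ of a finite affine open cover of $X$.
Finally, $M^{i,j}[1/p]$ is the part of $\HH^{i+j}_{\cris}(X/W)[1/p]$ with slopes in
$[i,i+1)$ \cite[II.3.2, II.3.5]{Ill}.

\subsection{Hodge--Witt numbers}

Consider the submodules $B^{i,j}\subset Z^{i,j}\subset M^{i,j}$ given by
\[
B^{i,j}\coloneqq\bigcup_{n\geqslant0}F^nd\,M^{i-1,j},\qquad
Z^{i,j}\coloneqq\bigcap_{n\geqslant0}\ker\bigl(dV^n\colon M^{i,j}\to M^{i+1,j}\bigr).
\]

\begin{theorem}[{Illusie--Raynaud \cite[I.2.18, I.3.8, II.2.2]{IR}}]
\label{structure}
The $W$-module $Z^{i,j}/B^{i,j}$ is finitely generated. The number
\[
T^{i,j}\coloneqq\dim_k M^{i,j}/(Z^{i,j}+VM^{i,j})
\]
is finite, and the \emph{domino} $d\colon M^{i,j}/Z^{i,j}\to B^{i+1,j}$ is, compatibly
with $F$ and $V$, a successive extension of $T^{i,j}$ elementary dominoes
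$k[[V]]\to\prod_{n\geqslant t}k\cdot dV^n$, for various $t\in\mathbb{Z}$.
\end{theorem}

All we need to know about an elementary domino is that $F$ kills its nonzero
element $dV^t$. Thus the theorem has the following consequences.
\begin{enumerate}
\item[(D1)] If $F$ is injective on $B^{i+1,j}$, then $T^{i,j}=0$.
\item[(D2)] If $T^{i,j}=T^{i-1,j}=0$, then $M^{i,j}=Z^{i,j}/B^{i,j}$ is finitely
generated over $W$.
\end{enumerate}
Here and below, $T^{i,j}=0$ if an index is negative.

\begin{definition}[{\cite[Definition IV.3.1]{Ek}}]
\label{hW}
Let $m^n_\lambda$ be the multiplicity of the slope $\lambda$ in $\HH^n_{\cris}(X/W)[1/p]$.
The \emph{slope numbers} and the \emph{Hodge--Witt numbers} of $X$ are
\[
m^{i,j}\coloneqq\sum_{|\lambda-i|<1}\bigl(1-|\lambda-i|\bigr)\,m^{i+j}_\lambda,\qquad
h_W^{i,j}\coloneqq m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}.
\]
\end{definition}

\subsection{Two criteria}

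\begin{proposition}
\label{one domino}
Suppose that $b_j=0$, that $\dim_k\HH^j(X,\OO_X)=1$, and that
$\HH^n(X,W\OO_X)\to\HH^n(X,\OO_X)$ is surjective for $n=j-1$ and $n=j$.
Then $T^{0,j}=1$.
\end{proposition}

\begin{proof}
Put $M=M^{0,j}$. The long exact sequence of
$0\to W\OO_X\xrightarrow{V}W\OO_X\to\OO_X\to0$ shows that $V$ is injective on $M$ and that
$\dim_kM/VM=1$. In particular $T^{0,j}\leqslant1$.
If $T^{0,j}=0$, then $M$ is finitely generated by (D2), hence of finite length because
$b_j=0$. The injective semilinear operator $V$ is then surjective, as $k$ is perfect.
This contradicts $M/VM\neq0$.
\end{proof}

The second criterion is the vanishing statement of Corollary \ref{no domino}.

\begin{lemma}
\label{vanishing lemma}
If $M^{i+2,j-1}$ is finitely generated over $W$ and $\HH^{j-2}(X,\Omega^{i+2}_X)=0$,
then $T^{i,j}=0$.
\end{lemma}

\begin{proof}
We verify the hypothesis of (D1). A class in $B^{i+1,j}$ is represented by a \v{C}ech
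cocycle of the form $x=F^mdy$, and $dx=0$ by (W1).
Suppose that $Fx=\delta z$ with $z\in C^{j-1}(W\Omega^{i+1})$.
We must show that $x$ is a coboundary.

For $n\geqslant1$, the cochain $dV^nz$ is a cocycle, since $F$ is injective and
\[
F^n\delta(dV^nz)=d\delta z=dFx=pFdx=0.
\]
By (W2), its class lies in the kernel $K_n$ of
$M\coloneqq M^{i+2,j-1}\to\HH^{j-1}(X,W_n\Omega^{i+2}_X)$.
The $K_n$ are decreasing submodules, with zero intersection, of a finitely generated module
over the complete local ring $W$. Chevalley's lemma says that in this situation each $p^rM$
contains some $K_n$. Since $dVz=F^{n-1}dV^nz$, the class of $dVz$ lies in
$\bigcap_rp^rM=0$.

Write $dVz=\delta u$ with $u\in C^{j-2}(W\Omega^{i+2})$. The image of $u$ in
$C^{j-2}(\Omega^{i+2})$ is a cocycle, hence a coboundary by hypothesis.
After changing $u$ by a coboundary we may assume that this image is zero, so that
$u=dVa+Vb$ by (W2). Applying $F$ to $dVz=\delta(dVa+Vb)$ gives
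\[
d(z-\delta a)=p\,\delta b.
\]
By (W3) we have $z-\delta a=Fw$ for some cochain $w$. Then $Fx=\delta z=F\delta w$, and so
$x=\delta w$.
\end{proof}

\begin{corollary}
\label{no domino}
We have $T^{i,0}=T^{i,1}=0$ for all $i$. If $\HH^0(X,\Omega^{i+2}_X)=0$, then $T^{i,2}=0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{vanishing lemma} with $j=0,1,2$ in turn. For $j=0$ its hypotheses are
empty. For $j=1,2$ the finite generation follows from the previous case and (D2).
\end{proof}

\begin{remark}
The corollary is known. Its first assertion is due to Illusie and Illusie--Raynaud, and the
second follows from Ekedahl's inequality
$h_W^{i+2,0}\leqslant\dim_k\HH^0(X,\Omega_X^{i+2})$ \cite[Theorem IV.3.3]{Ek}.
The argument above, whose last step unwinds the resolution of \cite[I.3.2]{IR}, avoids the
diagonal $t$-structure used to prove that inequality.
\end{remark}

\section{A Godeaux--Serre fourfold}
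\label{sec:fourfold}

The following construction is that of Godeaux and Serre \cite{Se}, as extended to finite
group schemes by Raynaud \cite{Ra}; compare \cite[Section 5]{ABM}.
We choose a representation for which the cotangent bundle of the quotient is easy to
describe.

\begin{construction}
\label{construction}
We first work over $\Fp$. Give $P=\PP^9$ the coordinates
$(x,y)=(x_0,\dots,x_4,y_0,\dots,y_4)$, and let $\Ga$ act by $t\cdot(x,y)=(x,y+tx)$.
Let $P^\circ$ be the complement of the $4$-plane $\{x=0\}$.
The projection $(x,y)\mapsto x$ identifies $P^\circ$ with the total space of
$\OO(1)^{\oplus5}$ over $\PP^4$. By the Euler sequence
$0\to\OO\to\OO(1)^{\oplus5}\to T_{\PP^4}\to0$, the action makes $P^\circ$ a $\Ga$-torsor
over the total space of $T_{\PP^4}$.
Hence $\alpha_p\subset\Ga$ acts freely on $P^\circ$, and $U\coloneqq P^\circ/\alpha_p$ is
a torsor under $\Ga/\alpha_p\cong\Ga$ over the same total space.
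So $U$ is smooth of dimension $9$, and
\begin{equation}
\label{filtration}
\Omega^1_U\text{ has a filtration whose graded pieces are the pullbacks of }
\Omega^1_{\PP^4},\ \Omega^1_{\PP^4},\ \OO_{\PP^4}.
\end{equation}

Let $Q=\operatorname{Proj}\Fp[x,y]^{\alpha_p}$. All $p$-th powers are invariant, so $Q$ is
projective and $\pi\colon P\to Q$ is a finite universal homeomorphism.
The scheme $U$ is open in $Q$, with complement of dimension $4$.
Embed $Q$ in a projective space. Poonen's Bertini theorem \cite[Theorem 1.2]{Po} provides,
for any smooth locally closed subscheme of that space and any finite set of closed points
outside the subscheme, a hypersurface that is transverse to the subscheme and misses the
points. Apply it five times, each time cutting what remains of $U$ transversally and
missing a point on each irreducible component of what remains of $Q\smallsetminus U$.
The five hypersurfaces have no common point on $Q\smallsetminus U$, so they cut out in $Q$
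a smooth projective fourfold $X\subset U$.

Put $Y=\pi^{-1}(X)$. Then $\pi\colon Y\to X$ is an $\alpha_p$-torsor, and $Y$ is a
(possibly singular) complete intersection of five hypersurfaces in $\PP^9$.
From now on, all these schemes are base changed to $k$.
\end{construction}

As for any complete intersection of dimension $4$, the Koszul resolution of $\OO_Y$ gives
\begin{equation}
\label{ci}
\HH^0(Y,\OO_Y)=k,\qquad
\HH^j(Y,\OO_Y(-m))=0\quad\text{for } j\leqslant3,\ m\geqslant0,\ (j,m)\neq(0,0).
\end{equation}
In particular, $X$ is geometrically connected.

\begin{lemma}
\label{betti}
The fourfold $X$ has $(b_0,b_1,b_2,b_3)=(1,0,1,0)$.
\end{lemma}

\begin{proof}
The crystalline and $\ell$-adic Betti numbers ($\ell\neq p$) of a smooth projective variety
agree \cite[Theorem 1 and Corollary 1]{KM}. Since $\pi$ is a universal homeomorphism,
we may compute the latter on $Y_{\bar k}$.
The smooth $9$-fold $(P\smallsetminus Y)_{\bar k}$ is a union of five affine open subsets,
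so by Artin vanishing it has no $\ell$-adic cohomology in degrees $>13$.
By Poincar\'e duality it has no compactly supported cohomology in degrees $\leqslant4$.
Therefore $Y_{\bar k}$ has the cohomology of $\PP^9$ in degrees $\leqslant3$.
\end{proof}

\begin{lemma}
\label{forms}
We have $\HH^0(X,\Omega^i_X)=0$ for $i=2,3$.
\end{lemma}

\begin{proof}
It suffices to show that $\HH^0(Y,\pi^*\Omega^i_X)=0$. On $\PP^4$, the Euler sequence
gives resolutions
\[
0\to\Omega^a_{\PP^4}\to\wedge^a\bigl(\OO(-1)^{\oplus5}\bigr)\to\cdots\to
\OO(-1)^{\oplus5}\to\OO\to0.
\]
So the pullback $E_{a,b}$ of $\Omega^a_{\PP^4}\otimes\Omega^b_{\PP^4}$ to $Y$ has a right
resolution by sums of line bundles $\OO_Y(-e)$ with $e\geqslant0$, starting with a sum of
copies of $\OO_Y(-a-b)$. By \eqref{filtration}, the pullback $E^s$ of $\Omega^s_U$ to $Y$
is a successive extension of bundles $E_{a,b}$ with $a+b\in\{s-1,s\}$.
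Thus \eqref{ci} gives
\begin{equation}
\label{Evanishing}
\HH^j(Y,E^s(-m))=0\quad(j\leqslant3,\ m>0),\qquad\HH^0(Y,E^s)=0\quad(s\geqslant2).
\end{equation}

Let $N$ be the pullback to $Y$ of the conormal bundle of $X$ in $U$. It is a sum of line
bundles $\OO_Y(-m)$ with $m>0$, and so are its divided powers $\Gamma^rN$ for
$r\geqslant1$. The exact sequence of vector bundles $0\to N\to E^1\to\pi^*\Omega^1_X\to0$
yields the Koszul resolution
\[
0\to\Gamma^iN\to\Gamma^{i-1}N\otimes E^1\to\cdots\to N\otimes E^{i-1}\to E^i
\to\pi^*\Omega^i_X\to0.
\]
By \eqref{Evanishing}, we have $\HH^r(Y,\Gamma^rN\otimes E^{i-r})=0$ for
$1\leqslant r\leqslant i\leqslant3$.
Hence $\HH^0(Y,\pi^*\Omega^i_X)$ is a quotient of $\HH^0(Y,E^i)=0$.
\end{proof}

\section{Witt vector cohomology of \texorpdfstring{$\alpha_p$}{alpha\_p}}
\label{sec:witt}

It remains to check the hypotheses of Proposition \ref{one domino}. We do so first for the
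group $\alpha_p$ and then for $X$.

\begin{notation}
For a commutative group scheme $A$ over $k$, let $\HH^*(\alpha_p,A)$ be the cohomology of
the standard complex of inhomogeneous cochains for the trivial action. Its terms are
\[
C^n(\alpha_p,A)=A\bigl(k[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)\bigr).
\]
When $A$ is a ring scheme, there is a cup product
$(f\cup g)(t_1,\dots,t_{m+n})=f(t_1,\dots,t_m)\,g(t_{m+1},\dots,t_{m+n})$, and it satisfies
$\delta(f\cup g)=\delta f\cup g+(-1)^mf\cup\delta g$.
\end{notation}

For $A=\Ga$ the answer is classical \cite[I.4.22--4.27]{Ja}. For every $p$, the spaces
$\HH^j(\alpha_p,\Ga)$ are one-dimensional, and for $j=1,2,3$ they are spanned respectively
by the cocycles
\begin{equation}
\label{generators}
t_1,\qquad c\coloneqq\frac{t_1^p+t_2^p-(t_1+t_2)^p}{p},\qquad t_1\cup c.
\end{equation}
Here the division by $p$ is carried out in $\mathbb{Z}[t_1,t_2]$.

\begin{proposition}
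\label{cocycle}
The map $\HH^j(\alpha_p,\WW)\to\HH^j(\alpha_p,\Ga)$ is surjective for $j=2,3$.
\end{proposition}

\begin{proof}
Let $\tau=[t_1]\in C^1(\alpha_p,\WW)$ be the Teichm\"uller lift of $t_1$.
The addition law of Witt vectors gives
\[
\delta\tau=[t_1]+[t_2]-[t_1+t_2]=V\gamma,\qquad\gamma=(c,\gamma_1,\gamma_2,\dots),
\]
where all components of $\gamma$ are polynomials in $t_1,t_2$ without constant term.
Since $V$ is injective and $V\delta\gamma=\delta^2\tau=0$, the cochain $\gamma$ is a
cocycle lifting $c$. The operator $F$ raises each component to the $p$-th power, and
$t_1^p=t_2^p=0$, so $F\gamma=0$. The identity $V(f)g=V(fFg)$ now gives
\[
\delta(\tau\cup\gamma)=(V\gamma)\cup\gamma=V(\gamma\cup F\gamma)=0.
\]
Thus $\tau\cup\gamma$ is a cocycle lifting $t_1\cup c$.
\end{proof}

\begin{proposition}
\label{lifting}
Let $X$ be as in Construction \ref{construction}. For $j=2,3$, the space $\HH^j(X,\OO_X)$
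is one-dimensional and the map $\HH^j(X,W\OO_X)\to\HH^j(X,\OO_X)$ is surjective.
\end{proposition}

\begin{proof}
The \v{C}ech nerve of the torsor $Y\to X$ has terms $\alpha_p^n\times Y$. Pulling back
cochains along the projections to $\alpha_p^n$ gives maps
\[
\HH^j(\alpha_p,A)\to\check{\HH}^j(Y/X,A)\to\HH^j_{\mathrm{fppf}}(X,A),
\]
natural in $A$. For $A=\WW_n$ the target is $\HH^j(X,W_n\OO_X)$, by induction on $n$ from
the case of $\Ga$. Passing to the limit over $n$, we get a commutative square
\[
\begin{array}{ccc}
\HH^j(\alpha_p,\WW)&\longrightarrow&\HH^j(X,W\OO_X)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\HH^j(\alpha_p,\Ga)&\longrightarrow&\HH^j(X,\OO_X).
\end{array}
\]
Since $\HH^0(Y,\OO_Y)=k$, the bottom arrow is the edge map of the Hochschild--Serre
spectral sequence
\[
E_2^{r,s}=\HH^r\bigl(\alpha_p,\HH^s(Y,\OO_Y)\bigr)\Longrightarrow\HH^{r+s}(X,\OO_X).
\]
The rows $s=1,2,3$ vanish by \eqref{ci}, so this arrow is an isomorphism for
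$j\leqslant3$. The left arrow is surjective by Proposition \ref{cocycle}, hence so is the
right arrow.
\end{proof}

\begin{corollary}
\label{the counterexample}
The smooth, projective, geometrically connected fourfold $X$ over $k$ of Construction
\ref{construction} has $T^{0,3}=1$, and its other domino numbers of total degree
$\leqslant3$ vanish. Its Hodge--Witt numbers $h_W^{i,j}$ with $i+j\leqslant3$ are
\[
\begin{array}{c|rrrr}
j=3&1&&&\\
j=2&0&-2&&\\
j=1&0&1&1&\\
j=0&1&0&0&0\\ \hline
&i=0&i=1&i=2&i=3
\end{array}
\]
\end{corollary}

\begin{proof}
By Lemma \ref{betti} and Proposition \ref{lifting}, we may apply Proposition
\ref{one domino} with $j=3$, which gives $T^{0,3}=1$.
By Corollary \ref{no domino} and Lemma \ref{forms}, we have $T^{0,2}=T^{1,2}=0$, and
$T^{i,j}=0$ for $j\leqslant1$.

By Lemma \ref{betti}, the rational crystalline cohomology in degrees $\leqslant3$ is
spanned by $1$ and an ample class, which have slopes $0$ and $1$. So the only nonzero slope
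numbers in this range are $m^{0,0}=m^{1,1}=1$. Definition \ref{hW} now gives the table.
In total degree $3$ it reads
\[
h_W^{0,3}=T^{0,3}=1,\qquad h_W^{1,2}=-2T^{0,3}=-2,\qquad h_W^{2,1}=T^{0,3}=1,\qquad
h_W^{3,0}=T^{1,2}=0.\qedhere
\]
\end{proof}

\end{document}
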